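\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert_{L^2(\Omega)}}
\DeclareMathOperator{\Osc}{Osc}

\title{A short proof of the pointwise regularity theorem for the generalized Rosenblatt process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Daw and Loosveldt showed that the paths of the generalized Rosenblatt process have ordinary, rapid and slow points. We give a short proof of their theorem, without wavelets. Slow points come from a one-line recursion on a binary tree of intervals. All the lower bounds come from one fact: an increment of the process is a quadratic polynomial in the corresponding Brownian increment, with a deterministic leading coefficient. This fact also shows that the upper limit defining slow points is positive, which they left open.
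\end{abstract}

\section{Introduction}

A Brownian path is not equally regular at all times. At almost every time it obeys the law of the iterated logarithm, but there are exceptional times where it oscillates faster \cite{oreytaylor}, and others where its increments over a lag $h$ are $O(\sqrt h)$ \cite{kahane}. Following Kahane, these times are called ordinary, rapid and slow points. Esser and Loosveldt \cite{esserloosveldt} found the same three behaviours for the fractional Brownian motion by means of wavelet series, and this approach now covers a large class of Gaussian fields \cite{devos}. Khoshnevisan and Lee \cite{khoshnevisanlee} recently gave another method for the slow points of the fractional Brownian motion. It rests on Gaussian boundary-crossing estimates and on the Gaussian correlation inequality, and it also yields Hausdorff dimensions.

This paper concerns a non-Gaussian process, studied by Maejima and Tudor \cite{maejimatudor}. Fix $H_1,H_2\in(\frac12,1)$ with $H_1+H_2>\frac32$, and put
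\[
H=H_1+H_2-1,\qquad\text{so that}\qquad \tfrac12<H<\min\{H_1,H_2\}.
\]
For $i=1,2$, let $g_i(u)=u^{H_i-3/2}/\Gamma(H_i-\frac12)$ if $u>0$, and $g_i(u)=0$ otherwise. For $s,t\in\R$, let
\[
K_{s,t}(x_1,x_2)=\int_s^t g_1(v-x_1)\,g_2(v-x_2)\,dv .
\]
Write $I_2$ for the double Wiener-It\^o integral with respect to a two-sided Brownian motion $B$. The \emph{generalized Rosenblatt process} $R=R_{H_1,H_2}$ is the continuous modification of
\[
R(t)=I_2(K_{0,t}),\qquad t\in\R .
\]
It is $H$-self-similar and has stationary increments. The case $H_1=H_2$ is the usual Rosenblatt process. We prove the following result.

\begin{Thm}\label{thm:main}
On an event of probability $1$, the following holds for every interval $I\subseteq\R$ with non-empty interior.
\begin{itemize}
\item Almost every $t\in I$ is an \emph{ordinary point}:
\begin{equation}\label{eqn:ord}
0<\limsup_{s\to t}\frac{|R(t)-R(s)|}{|t-s|^{H}\log\log|t-s|^{-1}}<+\infty .
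\end{equation}
\item A dense set of $t\in I$ are \emph{rapid points}:
\begin{equation}\label{eqn:rap}
0<\limsup_{s\to t}\frac{|R(t)-R(s)|}{|t-s|^{H}\log|t-s|^{-1}}<+\infty .
\end{equation}
\item A dense set of $t\in I$ are \emph{slow points}:
\begin{equation}\label{eqn:slo}
0<\limsup_{s\to t}\frac{|R(t)-R(s)|}{|t-s|^{H}}<+\infty .
\end{equation}
\end{itemize}
Moreover, the upper limit in \eqref{eqn:slo} is bounded from below, at every $t\in\R$, by a positive deterministic constant.
\end{Thm}

\begin{Rmk}
Apart from the first inequality in \eqref{eqn:slo} and the last sentence, this is the main theorem of Daw and Loosveldt \cite[Theorem 1.2]{dawloosveldt}. The positivity in \eqref{eqn:slo} is left open in \cite[Remark 5.1]{dawloosveldt}. The earlier lower bounds valid at every point that we know of \cite{ayache20,kerchev,dawloosveldt} all carry a negative power of $\log|t-s|^{-1}$.
\end{Rmk}

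To our knowledge, \cite{dawloosveldt} contains the only previous proof of the three assertions. It estimates the four-index wavelet-type expansion of Ayache and Esmili \cite{ayacheesmili} separately for each kind of point, adapts Kahane's selection procedure to that expansion, and uses a second wavelet basis for the lower bounds. A uniform modulus of continuity and a law of the iterated logarithm are also known for multifractional Hermite processes \cite{loosveldt}, which include the case $H_1=H_2$. We use none of these results.

The proof is organized as follows. Section \ref{sec:facts} contains a standard chaining lemma, which gives the upper bounds in \eqref{eqn:ord} and \eqref{eqn:rap} at once. For the slow points, in Section \ref{sec:upper}, we attach to each interval a copy of $R$ built from the nearby noise only; it differs from $R$ by a function smoother than $R$. We then look for a nested sequence of intervals on which these local pieces are of typical size. Such a sequence exists because of the inequality $q_{n+1}\leq\ep+q_n^2$, which requires no independence between scales and no tail estimate. In Section \ref{sec:lower}, we compare successive increments of $R$ with squares of independent Gaussian variables. This single comparison gives the three lower bounds, with no error term to control.

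Several ingredients are borrowed. Separating the nearby noise from the remote noise is an idea of Ayache \cite{ayache20}, used for lower bounds in \cite{dawloosveldt}; a similar localization appears in \cite{khoshnevisanlee}. Finding slow points by discarding bad intervals goes back to Kahane \cite{kahane}, and quadratic recursions of the above kind are classical in multiscale percolation, see for instance \cite{chayes}. Proposition \ref{prop:key} is a non-Gaussian counterpart of the conditioning arguments based on local nondeterminism \cite{berman}, and relies on the classical bound for the sublevel sets of a polynomial. We obtain rapid points from Baire's theorem, as in \cite{dawloosveldt}, and the everywhere lower bound from Dvoretzky's counting argument \cite{dvoretzky}. What we believe to be new is Proposition \ref{prop:key} and the way the localization is arranged along a tree in Section \ref{sec:slow}.

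Throughout, $|J|$ is the length of an interval $J$ and $\Osc(f,J)=\sup_{s,t\in J}|f(t)-f(s)|$. The letters $c$ and $C$ denote positive deterministic constants, which may change from line to line.

\section{Some facts about double Wiener-It\^o integrals}\label{sec:facts}

Let $I_1$ be the Wiener integral with respect to $B$. We recall from \cite[Section 1.1]{nualart} that $I_2$ is linear on $L^2(\R^2)$ and that
\begin{equation}\label{eqn:wiener}
\norm{I_2(f)}\leq\sqrt2\,\|f\|_{L^2(\R^2)},\qquad
I_2(f_1\otimes f_2)=I_1(f_1)I_1(f_2)-\langle f_1,f_2\rangle .
\end{equation}
For an interval $J$, let $\F_J$ be the completed $\sigma$-algebra generated by the increments of $B$ within $J$. If $f$ vanishes outside $J\times J$, then $I_2(f)$ is $\F_J$-measurable. Intervals with disjoint interiors have independent $\sigma$-algebras. The only other property of $I_2$ that we need is the following.

\begin{Thm}[{\cite[Theorem 6.7]{janson}}]\label{thm:tail}
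There is a universal constant $c_0>0$ such that $\PP(|X|>y\norm{X})\leq e^{-c_0y}$ for every $X$ in the second Wiener chaos and every $y\geq2$.
\end{Thm}

For $s<t$, the kernel $K_{s,t}$ is non-negative, it vanishes outside $(-\infty,t]^2$, and $R(t)-R(s)=I_2(K_{s,t})$. Since $\frac12<H_i<1$, a change of variable gives $\int_\R g_i(v-x)g_i(w-x)\,dx=C|v-w|^{2H_i-2}$. Integrating over $(v,w)\in[s,t]^2$, we get
\begin{equation}\label{eqn:norms}
\Big\|\int_s^t g_i(v-\cdot)\,dv\Big\|_{L^2(\R)}=C(t-s)^{H_i},\qquad
\|K_{s,t}\|_{L^2(\R^2)}=C(t-s)^H .
\end{equation}
For $p\in\R$ and $\ell>0$, we also have
\begin{equation}\label{eqn:scaling}
K_{p+\ell s,\,p+\ell t}(p+\ell x_1,p+\ell x_2)=\ell^{H-1}K_{s,t}(x_1,x_2),
\end{equation}
and $x\mapsto\ell^{-1/2}(B(p+\ell x)-B(p))$ is a Brownian motion. Hence, for the integrals of the kernels $K_{s,t}$ and of their restrictions to squares, the change of variable $x\mapsto p+\ell x$ amounts, jointly in law, to a multiplication by $\ell^H$. We call this property \emph{scaling}.

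The next lemma is the usual dyadic chaining; see \cite{viens} for much more general statements.

\begin{Lemma}\label{lem:chaining}
Let $Y$ be a process in the second Wiener chaos, indexed by a compact interval $J$, such that $\norm{Y(t)-Y(s)}\leq C|t-s|^\alpha$ for some $\alpha\in(0,1]$. Then $Y$ has a continuous modification, which satisfies
\[
|Y(t)-Y(s)|\leq M\,|t-s|^\alpha\log\frac{e|J|}{|t-s|}\qquad(s,t\in J,\ s\neq t),
\]
where $M$ is a random variable with $\PP(M>y)\leq e^{-cy}$ for all large $y$.
\end{Lemma}

\begin{proof}
We may assume that $J=[0,1]$ and that the constant in the hypothesis is $1$. Set
\[
M_0=\sup_{n\geq0}\ \max_{0\leq k<2^n}\frac{|Y((k+1)2^{-n})-Y(k2^{-n})|}{(n+1)2^{-n\alpha}} .
\]
By Theorem \ref{thm:tail}, $\PP(M_0>y)\leq\sum_{n\geq0}2^ne^{-c_0(n+1)y}\leq2e^{-c_0y}$ for large $y$. Let $s<t$ be dyadic rationals with $2^{-m-1}<t-s\leq2^{-m}$. The maximal dyadic subintervals of $[s,t]$ tile it. Their lengths are $2^{-n}$ with $n\geq m$, and each length occurs at most twice. Therefore
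\[
|Y(t)-Y(s)|\leq2M_0\sum_{n\geq m}(n+1)2^{-n\alpha}\leq CM_0\,(t-s)^\alpha\log\frac{e}{t-s}.
\]
The continuous extension of $Y$ from the dyadic rationals satisfies the same bound. It is a modification of $Y$, because $Y$ is continuous in $L^2(\Omega)$.
\end{proof}

By \eqref{eqn:wiener} and \eqref{eqn:norms}, the lemma applies to $R$, with $\alpha=H$, on every compact interval. We measure the regularity of $R$ at $t$ through
\[
O_n(t)=2^{nH}\Osc\big(R,[t-2^{-n},t+2^{-n}]\big),\qquad n\geq0 .
\]
Each $O_n$ is a continuous function of $t$. Each denominator in \eqref{eqn:ord}, \eqref{eqn:rap} and \eqref{eqn:slo} has the form $\rho(|t-s|)$, where $\rho$ is increasing near $0$ and $\rho(2h)\leq2\rho(h)$ for small $h$. By the triangle inequality, the three upper limits are thus comparable, up to deterministic factors, to
\begin{equation}\label{eqn:limits}
\limsup_{n\to+\infty}\frac{O_n(t)}{\log n},\qquad
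\limsup_{n\to+\infty}\frac{O_n(t)}{n},\qquad
\limsup_{n\to+\infty}O_n(t)
\end{equation}
respectively.

\section{Upper bounds for oscillations}\label{sec:upper}

\subsection{Rapid points}

\begin{Prop}\label{prop:uprap}
Almost surely, $\limsup_n O_n(t)/n<+\infty$ for every $t\in\R$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{lem:chaining} to $R$ on $[-N,N]$, for every integer $N\geq1$.
\end{proof}

\subsection{Ordinary points}

\begin{Prop}\label{prop:upord}
For each $t\in\R$, almost surely, $\limsup_n O_n(t)/\log n<+\infty$.
\end{Prop}

\begin{proof}
By scaling, $O_n(t)$ has the law of $\Osc(R,[-1,1])$. Lemma \ref{lem:chaining} then gives $\PP(O_n(t)>C\log n)\leq n^{-2}$ for a suitable $C$ and all large $n$. The Borel-Cantelli lemma concludes.
\end{proof}

\subsection{Slow points}\label{sec:slow}

\begin{Prop}\label{prop:upslo}
Let $\lambda_0$ be a compact interval of positive length. Almost surely, there is $t\in\lambda_0$ such that $\limsup_n O_n(t)<+\infty$.
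\end{Prop}

We first localize the process.

\begin{Def}
Let $\lambda=[p,p+\ell]$ with $\ell>0$. We set $\widehat\lambda=[p-\ell,p+\ell]$, and we let $R_\lambda$ be the continuous modification of
\[
R_\lambda(t)=I_2\big(K_{p,t}\,\ind_{\widehat\lambda\times\widehat\lambda}\big),\qquad t\in\lambda .
\]
The \emph{children} $\lambda',\lambda''$ of $\lambda$ are the second and the fourth of the five equal closed intervals into which $\lambda$ divides.
\end{Def}

The modification exists by \eqref{eqn:norms} and Lemma \ref{lem:chaining}, and $R_\lambda$ is $\F_{\widehat\lambda}$-measurable. The interval $\widehat{\lambda'}$ consists of the first two fifths of $\lambda$, and $\widehat{\lambda''}$ of the next two. So $\F_{\widehat{\lambda'}}$ and $\F_{\widehat{\lambda''}}$ are independent, and both are contained in $\F_{\widehat\lambda}$.

Fix $\gamma$ with $H<\gamma<\min\{H_1,H_2\}$, and write
\[
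[f]_\lambda=\sup_{s,t\in\lambda,\ s\neq t}\frac{|f(t)-f(s)|}{|t-s|^\gamma}.
\]

\begin{Lemma}\label{lem:smooth}
For each $\lambda$, almost surely, $[R-R_\lambda]_\lambda<+\infty$.
\end{Lemma}

\begin{proof}
By scaling, we may take $\lambda=[0,1]$. For $0\leq s<t\leq1$, the increment of $R-R_\lambda$ over $[s,t]$ is $I_2(K_{s,t}\ind_{\{\min(x_1,x_2)<-1\}})$. As $g_1$ decreases on $(0,+\infty)$,
\[
0\leq K_{s,t}(x_1,x_2)\,\ind_{\{x_1<-1\}}\leq g_1(-x_1)\ind_{\{x_1<-1\}}\int_s^tg_2(v-x_2)\,dv .
\]
Since $g_1\in L^2(1,+\infty)$, the right-hand side has norm $C(t-s)^{H_2}$ in $L^2(\R^2)$, by \eqref{eqn:norms}. In the same way, the region $\{x_2<-1\}$ contributes at most $C(t-s)^{H_1}$. So Lemma \ref{lem:chaining} applies to $R-R_\lambda$ with $\alpha=\min\{H_1,H_2\}>\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upslo}]
Given $\mu>0$, call an interval $\lambda$ \emph{good} if
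\begin{equation}\label{eqn:good}
\Osc(R_\lambda,\lambda)\leq\mu|\lambda|^H
\quad\text{and}\quad
[R_\lambda-R_\nu]_\nu\leq\mu|\lambda|^{H-\gamma}\ \text{ for }\nu\in\{\lambda',\lambda''\},
\end{equation}
and \emph{bad} otherwise. This event belongs to $\F_{\widehat\lambda}$ and, by scaling, its probability does not depend on $\lambda$. The left-hand sides in \eqref{eqn:good} are almost surely finite, by continuity of $R_\lambda$ and by Lemma \ref{lem:smooth} applied to $R_\lambda-R_\nu=(R-R_\nu)-(R-R_\lambda)$. Hence, given $\ep\in(0,\frac14]$, we can choose $\mu$ so that $\PP(\lambda\text{ is bad})\leq\ep$.

A \emph{good chain} is a sequence of good intervals, each of which is a child of the previous one. Let $D_n(\lambda)$ be the event that no good chain of $n+1$ intervals starts at $\lambda$. Then $D_0(\lambda)=\{\lambda\text{ is bad}\}$ and
\[
D_{n+1}(\lambda)=\{\lambda\text{ is bad}\}\cup\big(D_n(\lambda')\cap D_n(\lambda'')\big).
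\]
By induction, $D_n(\lambda)\in\F_{\widehat\lambda}$, so $D_n(\lambda')$ and $D_n(\lambda'')$ are independent. Thus $q_n=\sup_\lambda\PP(D_n(\lambda))$ satisfies
\[
q_0\leq\ep,\qquad q_{n+1}\leq\ep+q_n^2 .
\]
Since $\ep+(2\ep)^2\leq2\ep$, we get $q_n\leq2\ep$ for all $n$. The events $D_n(\lambda_0)$ increase with $n$. So, with probability at least $1-2\ep$, arbitrarily long good chains start at $\lambda_0$, and by K\"onig's lemma there is an infinite one, $\lambda_0\supset\lambda_1\supset\cdots$.

Let $t$ be the common point of these intervals and let $\ell_n=|\lambda_n|=5^{-n}\ell_0$. On $\lambda_n$ we have
\[
R=(R-R_{\lambda_0})+\sum_{k=0}^{n-1}(R_{\lambda_k}-R_{\lambda_{k+1}})+R_{\lambda_n}.
\]
Put $A=[R-R_{\lambda_0}]_{\lambda_0}$, which is almost surely finite. By \eqref{eqn:good},
\[
\Osc(R,\lambda_n)\leq A\ell_n^\gamma+\mu\sum_{k=0}^{n-1}\ell_k^{H-\gamma}\ell_n^\gamma+\mu\ell_n^H
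\leq\Big(A\ell_0^{\gamma-H}+\frac{\mu}{1-5^{H-\gamma}}\Big)\ell_n^H .
\]
As $t$ lies in a child of $\lambda_n$, the interval $\lambda_n$ contains $[t-\ell_{n+1},t+\ell_{n+1}]$. Hence $\Osc(R,[t-h,t+h])=O(h^H)$ as $h\to0^+$. A point with the required property therefore exists with probability at least $1-2\ep$, and $\ep$ is arbitrarily small.
\end{proof}

\section{Lower bounds for oscillations}\label{sec:lower}

Let $\xi$ denote an $\mathcal N(0,1)$ random variable. The whole section rests on the following inequality.

\begin{Prop}\label{prop:key}
There is a constant $\kappa>0$ such that, for all $t_0<t_1<\dots<t_n$ and all $y_1,\dots,y_n>0$,
\[
\PP\Big(|R(t_k)-R(t_{k-1})|\leq\kappa y_k(t_k-t_{k-1})^H\text{ for }1\leq k\leq n\Big)
\leq\prod_{k=1}^n\PP(\xi^2\leq y_k).
\]
\end{Prop}

\begin{proof}
Fix $u<v$ and set $Z=(R(v)-R(u))/(v-u)^H$. The increments of $R$ before time $u$ are $\F_{(-\infty,u]}$-measurable. By induction on $n$, it is thus enough to prove that, for $y>0$,
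\begin{equation}\label{eqn:cond}
\PP\big(|Z|\leq\kappa y\ \big|\ \F_{(-\infty,u]}\big)\leq\PP(\xi^2\leq y).
\end{equation}

Let $\varphi=(v-u)^{-1/2}\ind_{[u,v]}$ and take $\xi=I_1(\varphi)$. Let $\mathcal G$ be the completed $\sigma$-algebra generated by the variables $I_1(f)$ with $f\perp\varphi$. It is independent of $\xi$ and contains $\F_{(-\infty,u]}$. The splitting $L^2(\R)=\R\varphi\oplus\varphi^\perp$ gives
\[
(v-u)^{-H}K_{u,v}=a\,\varphi\otimes\varphi+\varphi\otimes f_1+f_2\otimes\varphi+F,
\]
with $f_1,f_2\in\varphi^\perp$ and $F$ in the closed tensor product $\varphi^\perp\otimes\varphi^\perp$. By \eqref{eqn:scaling},
\[
a=(v-u)^{-H}\langle K_{u,v},\varphi\otimes\varphi\rangle=\int_{[0,1]^2}K_{0,1}(x_1,x_2)\,dx_1dx_2>0
\]
does not depend on $u$ and $v$. By \eqref{eqn:wiener}, $I_2(F)$ is $\mathcal G$-measurable and
\[
Z=a(\xi^2-1)+I_1(f_1+f_2)\,\xi+I_2(F).
\]
So, conditionally on $\mathcal G$, we have $Z=a(\xi-z_1)(\xi-z_2)$ for two fixed complex numbers $z_1,z_2$.

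Set $\kappa=a/4$. If $|Z|\leq\kappa y$, then $\xi$ is within $\sqrt y/2$ of the real part of $z_1$ or of $z_2$. This confines $\xi$ to a set of Lebesgue measure at most $2\sqrt y$. Among such sets, $[-\sqrt y,\sqrt y]$ has the largest Gaussian measure. Hence $\PP(|Z|\leq\kappa y\mid\mathcal G)\leq\PP(\xi^2\leq y)$, which implies \eqref{eqn:cond}.
\end{proof}

We combine it with the elementary bounds
\begin{equation}\label{eqn:gauss}
\PP(\xi^2\leq y)\leq\sqrt y\qquad\text{and}\qquad\PP(\xi^2\leq y)\leq\exp\big(-\tfrac14e^{-y}\big).
\end{equation}
The second one holds because $\PP(\xi^2>y)\geq\frac{2}{\sqrt{2\pi}}e^{-(\sqrt y+1)^2/2}\geq\frac14e^{-y}$.

\subsection{Ordinary points}

\begin{Prop}\label{prop:loword}
For each $t\in\R$, almost surely, $\limsup_n O_n(t)/\log n\geq\kappa/2$.
\end{Prop}

\begin{proof}
We approach $t$ from the left, along the increasing sequence $t_k=t-2^{-k}$. If $O_k(t)\leq\frac\kappa2\log k$, then $|R(t_{k+1})-R(t_k)|\leq\kappa(\log k)(t_{k+1}-t_k)^H$. For $2\leq m\leq n$, Proposition \ref{prop:key} and \eqref{eqn:gauss} give
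\[
\PP\Big(O_k(t)\leq\frac\kappa2\log k\text{ for }m\leq k\leq n\Big)\leq\exp\Big(-\frac14\sum_{k=m}^n\frac1k\Big).
\]
For each $m$, this tends to $0$ as $n\to+\infty$.
\end{proof}

\subsection{Rapid points}

\begin{Prop}\label{prop:lowrap}
Almost surely, the set of $t$ with $\limsup_n O_n(t)/n\geq\kappa/2$ is dense in $\R$.
\end{Prop}

\begin{proof}
The sets $U_m=\bigcup_{n\geq m}\{t:O_n(t)>\kappa n/2\}$, $m\geq1$, are open. Let $p<q$ be rational, let $n\geq m$, and put $N_n=\lfloor2^n(q-p)\rfloor$. If $U_m$ misses $[p,q]$, then the $N_n$ increments of $R$ along the points $p+k2^{-n}$, $0\leq k\leq N_n$, are all at most $\kappa\frac n2 2^{-nH}$ in absolute value. By Proposition \ref{prop:key} and \eqref{eqn:gauss},
\[
\PP\big(U_m\cap[p,q]=\emptyset\big)\leq\exp\big(-\tfrac14N_ne^{-n/2}\big).
\]
The right-hand side tends to $0$ as $n\to+\infty$, since $e^{1/2}<2$. So, almost surely, every $U_m$ is dense, and by Baire's theorem $\bigcap_mU_m$ is dense too.
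\end{proof}

\subsection{Slow points}

The next result is not needed for the theorem as stated in \cite{dawloosveldt}.

\begin{Prop}\label{prop:lowslo}
Almost surely, $\limsup_n O_n(t)\geq\kappa/64$ for every $t\in\R$.
\end{Prop}

\begin{proof}
Fix integers $p$ and $m\geq0$. Suppose that some $t\in[p,p+1)$ satisfies $O_k(t)\leq\kappa/64$ for all $k\geq m$. For $n>m$, put $u=2^{-n}\lfloor2^nt\rfloor$ and $t_k=u-2^{-k-1}$. If $m\leq k<n$, the interval $[t_k,t_{k+1}]$ has length $2^{-k-2}$ and lies in $[t-2^{-k},t]$, so
\[
|R(t_{k+1})-R(t_k)|\leq\frac{\kappa}{64}2^{-kH}\leq\frac\kappa{16}(t_{k+1}-t_k)^H .
\]
For a fixed value of $u$, these $n-m$ inequalities hold together with probability at most $4^{-(n-m)}$, by Proposition \ref{prop:key} and \eqref{eqn:gauss}. There are $2^n$ possible values of $u$, and $2^n4^{-(n-m)}\to0$. So, almost surely, no such $t$ exists, for any $p$ and $m$.
\end{proof}

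\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work with the upper limits \eqref{eqn:limits}. By Propositions \ref{prop:upord} and \ref{prop:loword}, each fixed $t$ is almost surely ordinary. The functions $O_n$ are jointly measurable in $(t,\omega)$, so Fubini's theorem shows that, almost surely, almost every $t\in\R$ is ordinary. Propositions \ref{prop:uprap} and \ref{prop:lowrap} give, almost surely, a dense set of rapid points in $\R$. Proposition \ref{prop:upslo}, applied to all intervals with rational endpoints, gives almost surely a dense set of points where the upper limit in \eqref{eqn:slo} is finite. By Proposition \ref{prop:lowslo}, this upper limit is almost surely bounded from below, at every point, by a positive deterministic constant. The intersection of these events of probability $1$ does not depend on $I$.
\end{proof}

\begin{Rmk}
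Extending the upper bounds to higher Wiener chaoses is mentioned as a difficulty in \cite{dawloosveldt}. In the argument above, the order of the chaos only affects exponents. Let $H_1,\dots,H_d\in(\frac12,1)$ satisfy $H:=1-\sum_i(1-H_i)>\frac12$, and consider the $d$-fold integral of the kernel $\int_0^t\prod_ig_i(v-x_i)\,dv$. Three changes are needed.
\begin{itemize}
\item The tail in Theorem \ref{thm:tail} becomes $\exp(-cy^{2/d})$, so $n+1$ is replaced by $(n+1)^{d/2}$ in the proof of Lemma \ref{lem:chaining}.
\item In Lemma \ref{lem:smooth}, the region $\{x_i<-1\}$ contributes $C(t-s)^{H+1-H_i}$, and one takes $H<\gamma<H+1-\max_iH_i$.
\item In Proposition \ref{prop:key}, the polynomial in $\xi$ has degree $d$ and leading coefficient $a=\int_{[0,1]^d}K_{0,1}>0$, and $\kappa y_k$ is replaced by $ad^{-d}y_k^{d/2}$.
\end{itemize}
The logarithmic factors in \eqref{eqn:ord} and \eqref{eqn:rap} are then raised to the power $d/2$, and \eqref{eqn:slo} is unchanged.
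\end{Rmk}

\end{document}
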